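# Recovering the Price of Volatility Risk from the VIX

Claude

*Autonomous unpublished manuscript*

**Abstract.** Volatility models are usually fitted to the VIX with a parametric stochastic discount factor (SDF), and what remains is called a pricing error. We solve the inverse problem, in which the VIX dynamics are given and the price of volatility risk is an unknown adapted process. In the Realized GARCH model, every continuous VIX specification that meets a mild boundary condition is priced exactly, at all dates, by a possibly randomized exponentially affine SDF. Under monotonicity and growth conditions, this SDF is unique, is the limit of a backward recursion, and depends continuously on the VIX. A single 30-day index then determines the risk neutral measure at every horizon. The identification result extends to stationary multi-factor, long-memory and rough volatility models.

*Keywords:* Realized GARCH; VIX; Volatility Risk Premium; Nonparametric Identification.

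*JEL Classification:* C14; C58; G12; G13

## 1 Introduction

The volatility risk premium (VRP) measures the gap between expected volatility under the risk neutral measure, $\mathbb Q$, and under the physical measure, $\mathbb P$. Since Bates (1996), a central problem has been to explain both measures with one model. Hao and Zhang (2013) found that GARCH models with the risk neutralization of Duan (1995) cannot match the VIX without distorting the dynamics under $\mathbb P$. Hansen, Huang, Tong and Wang (2021), henceforth HHTW, obtained a much better fit by pricing the separate volatility shock of the Realized GARCH model. Their price of volatility risk is constant, and their VIX errors have a root mean square of 2.5 index points. Bollerslev, Gibson and Zhou (2011) and Hansen and Tong (2022) let this price vary according to parametric rules.

This literature leaves two questions open. Is there an arbitrage-free model that agrees exactly with the joint dynamics of returns, realized measures and the VIX? If there is, does the VIX determine it? The second question arises whenever the VIX is used in place of a panel of options.

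Counting equations does not answer either question. There is one VIX and one risk price per day, but today's VIX depends on the risk prices that will prevail in every state over the coming month. The result is a nonlinear rational expectations equation with no terminal condition, and such equations can have many solutions (Blanchard and Kahn, 1980).

We answer both questions. Theorem 1 shows that exact pricing is possible for a very large class of VIX dynamics, whatever the persistence of volatility and the equity premium. Theorem 2 gives conditions on the VIX dynamics under which exactly one risk price works. The competing risk prices may be path dependent, unbounded or nonstationary. Theorem 3 shows that small VIX errors imply small errors in the whole risk neutral measure. Theorem 4 extends identification beyond GARCH models.

The closest earlier work that we know is Papanicolaou (2022), who takes the risk neutral factor dynamics as given and solves a linear inverse problem for the spot variance. Zaugg and Grzelak (2026) and Grasselli, Stanghellini and Svaluto-Ferro (2026) also start from a risk neutral specification of the VIX. Here the spot variance is given and the measure is unknown, which makes the problem nonlinear. Cheng, Renault and Sangrey (2024) identify a parametric volatility risk price through the leverage effect. Ross (2015) studies the opposite passage, from $\mathbb Q$ to $\mathbb P$.

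Our main tool, Lemma A.2, is a stochastic version of the Eneström–Kakeya theorem (Kakeya, 1912). Monotonicity plays a related role in inverse parabolic problems, see Isakov (1991) and Cen, Zhang and Zhang (2025). The use of finite-horizon limits with randomization follows the spirit of Duffie, Geanakoplos, Mas-Colell and McLennan (1994).

Section 2 presents the model and the existence theorem. Section 3 treats recovery of $\mathbb Q$, Section 4 treats other volatility models, and Section 5 concludes. Proofs are in Appendix A.

## 2 The Realized GARCH Model and Exact VIX Pricing

### 2.1 Dynamics under the Physical Measure

As in HHTW, returns and realized measures satisfy, for $t\ge1$,

$$
\begin{aligned}
r_t&=r+\lambda\sqrt{h_t}-\tfrac12h_t+\sqrt{h_t}\,z_t,\\
\log h_{t+1}&=\omega+\beta\log h_t+\tau(z_t)+\gamma\sigma u_t,\\
\log x_t&=\kappa+\phi\log h_t+\delta(z_t)+\sigma u_t,
\end{aligned}\tag{1}
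$$

where $\tau(z)=\tau_1z+\tau_2(z^2-1)$, $\delta$ is another quadratic, and $h_1>0$ is a constant. We assume $\tau_2<\frac12$ and $\nu:=\gamma\sigma>0$.

The *background* is a process $Y_0,Y_1,\dots$ with values in a Polish space. It contains $z_t$ and may contain other variables, such as sentiment or shocks specific to the VIX. Let $\mathcal G_t=\sigma(Y_0,\dots,Y_t)$. The shock $z_{t+1}$ is $N(0,1)$ and independent of $\mathcal G_t$. The $u_t$ are iid $N(0,1)$ and independent of $Y$. Investors observe $\mathcal F_t=\mathcal G_t\vee\sigma(u_1,\dots,u_t)$.

We write $V_t=h_{t+1}$, which is known on day $t$, and $V^t=(V_0,\dots,V_t)$.

### 2.2 Risk Neutralization with an Unrestricted Risk Price

A *risk price* is any real-valued adapted process $\xi=(\xi_t)_{t\ge0}$. It defines the SDF

$$M_{t+1}=\exp\{-\lambda z_{t+1}-\xi_tu_{t+1}-\tfrac12(\lambda^2+\xi_t^2)\}\tag{2}$$

and a measure $\mathbb Q^\xi$ with density $M_1\cdots M_t$ on $\mathcal F_t$. The discounted index is a martingale under every $\mathbb Q^\xi$. HHTW take $\xi$ constant, and $\mathbb Q^0$ is the case $\xi\equiv0$.

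Put $u^*_{t+1}=u_{t+1}+\xi_t$. The law of $(Y,u^*)$ under $\mathbb Q^\xi$ does not depend on $\xi$. With $c_\tau=\mathbb E^0e^{\tau(z_1)}<\infty$, define

$$\zeta^z_t=e^{\tau(z_t)}/c_\tau,\qquad \zeta_t=\zeta_t^z\exp(\nu u_t^*-\nu^2/2).$$

Then

$$V_{t+1}=f_t\,\zeta_{t+1},\qquad f_t=c_\tau\,V_t^\beta\exp(\omega+\nu^2/2-\nu\xi_t).\tag{3}$$

Under $\mathbb Q^\xi$, the shock $\zeta_{t+1}$ has mean one and is independent of $\mathcal F_t$. Choosing $\xi_t$ is therefore the same as choosing the one-day forward variance $f_t>0$.

For a nonnegative function $g(v,v_{t+1})$, which may also depend on $Y_0,\dots,Y_{t+1}$, set

$$\Pi_tg(v,f)=\mathbb E^0[g(v,f\zeta_{t+1})\mid\mathcal G_t],\qquad v\in(0,\infty)^{t+1},\ f>0.$$

We fix transition kernels for $Y$, so that this is defined for every background history. Then $\mathbb E^\xi_tg(V^t,V_{t+1})=\Pi_tg(V^t,f_t)$.

### 2.3 The VIX Pricing Equation

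The model VIX is $100\{\frac{252}{22}\sum_{k=1}^{22}\mathbb E_t^\xi h_{t+k}\}^{1/2}$. We remove the known first term and define, from the market VIX,

$$K_t=\tfrac{22}{252}(\mathrm{VIX}_t/100)^2-V_t .$$

With $n=21$, the risk price $\xi$ *prices the VIX* if

$$X_t^\xi:=\sum_{j=1}^n\mathbb E_t^\xi V_{t+j}=K_t\qquad\text{a.s. for all }t\ge0.\tag{4}$$

The proofs hold for every $n\ge1$.

Any adapted VIX process can be written as $K_t=K_t(V^t)$, where the function $K_t(\cdot)$ depends measurably on $Y_0,\dots,Y_t$. This function is part of the time series model under $\mathbb P$, and we take it as given. If the one-day forward variance is $f$, the expected change in $K$ is

$$D_t(v,f)=\Pi_tK_{t+1}(v,f)-K_t(v).$$

**Assumption 1.** For every $t$ and every background history, $K_t$ is positive and continuous, $D_t$ is finite and continuous, and $\limsup_{f\downarrow0}\sup_{v\in C}D_t(v,f)<0$ for each compact $C\subset(0,\infty)^{t+1}$.

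Positivity is necessary for (4). The last condition says that $K$ is expected to fall if tomorrow's variance is forecast to be almost zero. The assumption holds, for instance, if $\log K_t$ is the sum of $k_0\log V_t$ with $0<k_0\le1$, any continuous function of earlier variances, and an independent Gaussian autoregression. This covers log-linear autoregressions for $K_t$ with arbitrary lag coefficients.

**Theorem 1.** *Under Assumption 1 there is a risk price that prices the VIX, provided that $\xi_t$ may also depend on an independent iid uniform sequence $U_0,\dots,U_t$.*

Within this class, absence of arbitrage places no restriction linking the VIX dynamics to $\lambda$, $\omega$ or $\beta$. Since the VIX is matched exactly and $\mathbb P$ is unchanged, the VRP is matched exactly as well.

## 3 Recovery of the Risk Neutral Measure

### 3.1 Uniqueness and Computation

Fix a horizon $T$. Let $F^T_{t,0}(v)=v_t$, and start from the flat curve $F^T_{T,j}=K_T/n$, $j=1,\dots,n$. For $t=T-1,\dots,0$, let $f_t^T(v)$ be the smallest root $f$ of

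$$\sum_{j=1}^n\Pi_tF^T_{t+1,j-1}(v,f)=K_t(v),\quad\text{and set}\quad F^T_{t,j}(v)=\Pi_tF^T_{t+1,j-1}(v,f_t^T(v)).\tag{5}$$

Define $\xi^T_t$ from $f^T_t(V^t)$ by (3) for $t<T$, and let $\xi_t^T=0$ afterwards. Then $\xi^T$ satisfies (4) for $t\le T-n$.

**Assumption 2.** There are $\mathcal G_t$-measurable $B_t\ge1$ that are uniformly integrable under $\mathbb Q^0$, constants $b_0\ge b_1\ge\dots\ge0$, and increasing bijections $\underline m,\overline m$ of $[0,\infty)$, such that for every $t$ and every background history:

1. $K_t(v)$ is nondecreasing and $D_t(v,f)$ is nonincreasing in each coordinate of $v$.
2. $K_t(v)\le B_t+\sum_{i=0}^tb_iv_{t-i}$, where $\bar b:=\sum_ib_i<n$.
3. $|D_t(v,f)-D_t(v,f')|\le B_t\overline m(|f-f'|)$ and $D_t(v,0+)\le-\underline m(v_t)/B_t$.

Condition 1 says that a high variance raises the VIX and that its impact fades. Condition 2 says that the VIX lies below spot volatility when the latter has been extremely high. Condition 3 gives uniform continuity and a strict response to the current variance. None of these conditions involves the unknown $\xi$.

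**Theorem 2.** *Under Assumptions 1 and 2, exactly one risk price $\xi$, up to null sets, prices the VIX. For every $t$, $\xi_t^T\to\xi_t$ in probability, and $\mathbb Q^{\xi^T}\to\mathbb Q^\xi$ in total variation on $\mathcal F_t$. If $Y$ is a time-homogeneous Markov process and $K_t=K(Y_t,V_t)$, then $\xi_t$ is a time-invariant function of $(Y_t,V_t)$.*

The VIX thus determines the prices of index options, variance swaps and VIX derivatives at all maturities. Randomization devices can be included in $Y$, so the theorem also rules out randomized solutions.

### 3.2 The Effect of VIX Pricing Errors

Let $R_t=\sum_{i=0}^tb_iV_{t-i}$ and $\bar K_t=B_t+R_t$. Call a risk price $\xi'$ *admissible* if $X^{\xi'}_t\le\bar K_t$ for all $t$. Its pricing errors are $e_t=X_t^{\xi'}-K_t$.

**Theorem 3.** *Let Assumptions 1 and 2 hold, and let $\xi$ be the solution in Theorem 2.*

*(i) Suppose that $\xi^{(k)}$ are admissible and $\mathbb E^{\xi^{(k)}}|e_t^{(k)}|\to0$ for every $t$. Then $\mathbb Q^{\xi^{(k)}}\to\mathbb Q^\xi$ in total variation on every $\mathcal F_t$.*

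*(ii) Suppose also that, for constants $0<c_1\le c_2$, the function $D_t(v,f)+c_1v_t$ is nonincreasing in $v$ and $c_2$-Lipschitz in $f$. Then there are $C<\infty$ and $\alpha<1$, depending only on $c_1,c_2,n$, such that every admissible $\xi'$ satisfies*

$$\mathbb E^{\xi'}|f_t'-f_t|\le C\sum_{i\ge0}\alpha^i\,\mathbb E^{\xi'}|e_{t+i}| .$$

Errors are measured under the fitted model's own risk neutral measure. The hypothesis on the errors in (i) holds if $|e^{(k)}_t|\le\varepsilon_k\bar K_t$ with $\varepsilon_k\to0$.

### 3.3 Examples and a Closed-Form Solution

Both assumptions hold in the following cases.

**A nonparametric VIX curve.** Let $K_t=K(V_t)$, where $K$ is positive, strictly increasing, unbounded and uniformly continuous, with $\limsup_{x\to\infty}K(x)/x<n$. Take $\underline m=K-K(0+)$. Take for $\overline m$ a concave modulus of continuity of $K$, and use Jensen's inequality.

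The HHTW formula has the form $K^{\rm RG}(x)=\sum_{j=1}^nw_jx^{\beta^j}$ with $w_j>0$, and it is of this type when $0<\beta<1$. Their constant $\xi$ is therefore the only adapted risk price that generates their formula.

**A VIX with its own shocks.** Let $K_t=\Lambda_tK^{\rm RG}(V_t)$, where $0<\beta<1$ and $\log\Lambda_t$ is a stationary Gaussian autoregression independent of $(z,u)$. Take $\underline m=\overline m=K^{\rm RG}$. Young's inequality gives condition 2 with $B_t$ bounded in $L^2$. Condition 3 holds once $B_t$ also exceeds $1/\Lambda_t$ and $\mathbb E_t\Lambda_{t+1}$. Thus a multiplicative "pricing error", however persistent, is the exact price under a unique SDF.

**Distributed lags.** Let

$$K_t=k_*+\sum_{i\ge0}k_iV_{t-i},\qquad k_*\ge0,\quad k_0>k_1\ge k_2\ge\dots\ge0,\quad\sum_ik_i<n,\tag{6}$$

with bounded, positive presample constants $V_{-1},V_{-2},\dots$. Here $D_t=k_0f-\sum_i(k_i-k_{i+1})V_{t-i}$, so Theorem 3(ii) applies too. This class includes long memory and the daily, weekly and monthly averages of Corsi (2009).

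**Corollary 1.** *Suppose that (6) holds with $k_i=0$ for $i>p$. The polynomial*

$$P(x)=x^p(x+\dots+x^n)-\sum_{i=0}^pk_ix^{p-i}$$

*has exactly $p+1$ zeros in the open unit disc, counted with multiplicity. Let $x^{p+1}-\sum_{i=0}^pa_ix^{p-i}$ be the monic polynomial with these zeros. Then $a_i\ge0$, and the unique risk price is given by (3) with*

$$f_t=k_*\frac{1-\sum_ia_i}{n-\sum_ik_i}+\sum_{i=0}^pa_iV_{t-i}.$$

### 3.4 Limits to Identification

The strict inequality $k_0>k_1$ in (6) cannot be dropped. Take $0<a<1$ and $f_t=A_t+aV_{t-2}$, where $A_t>0$ is deterministic with period three. Split the 21 days into seven blocks of three. The expected sum over a block is $A_0+A_1+A_2$ plus $a$ times the expected sum over the preceding block. Hence

$$X_t=k_*+(a+\dots+a^7)(V_t+V_{t-1}+V_{t-2}),$$

where $k_*$ depends on the $A_t$ only through $A_0+A_1+A_2$. A continuum of risk prices gives this VIX, although Assumption 1 and conditions 1 and 2 of Assumption 2 hold.

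It also matters that the VIX cumulates variance. Fix $m\ge2$ and $0<\beta<1$, and compare a constant $\xi$ with $\xi'_t=\xi+\varepsilon\beta^t\cos(2\pi t/m)$. Since $\sum_{i=0}^{m-1}\beta^{m-1-i}(\xi'_{t+i}-\xi)=0$, both give the same conditional law of $V_{t+m}$ on every day $t$. The prices of all claims on the variance $m$ days ahead therefore fail to identify the risk price, whereas the VIX alone succeeds.

Finally, (2) leaves background risks other than $z$ unpriced. Any given prices for those risks can be absorbed into $\mathbb Q^0$, as long as $z_{t+1}+\lambda$ remains conditionally standard normal. The theorems then apply to each such choice that satisfies the assumptions. The VIX identifies one risk price, given the others.

## 4 Identification in Other Volatility Models

The uniqueness argument needs little of the structure in (1). Let $V\ge0$ be an adapted variance process on any filtered space. Let $\mathbb Q$ and $\mathbb Q'$ be locally equivalent pricing measures, and write $\mathbb E'$ for expectation under $\mathbb Q'$.

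**Theorem 4.** *(i) In discrete time, let $F_{t,j}=\mathbb E_t^{\mathbb Q}V_{t+j}$ be $\mathbb Q'$-integrable for $0\le j\le n$, and put $d_{t,j}=\mathbb E'_tF_{t+1,j-1}-F_{t,j}$. Suppose that the $\mathbb Q'$-law of $(d_{t,1},\dots,d_{t,n})$ does not depend on $t$. Suppose also that, almost surely, these $n$ variables are all positive, all negative or all zero. If $\mathbb Q$ and $\mathbb Q'$ give the same VIX at all dates, then $d=0$.*

*(ii) In continuous time, let $\ell$ be the length of the VIX window, and suppose that*

$$\mathbb E'_tV_{t+x}-\mathbb E^{\mathbb Q}_tV_{t+x}=\mathbb E'_t\int_0^xd_{t+s}(x-s)\,ds,\qquad0\le x\le\ell,$$

*where $d_t(x)$ is predictable and jointly measurable. Suppose that $\mathbb E'|d_t(x)|$ does not depend on $t$ and is integrable over $[0,\ell]$. Suppose also that each function $d_t(\cdot)$ is a.e. positive, a.e. negative or a.e. zero. If the two measures give the same finite VIX at all dates, then $d=0$ a.e.*

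The sign condition holds when the measures differ only in the price of one Gaussian shock, and every $\mathbb Q$-forward variance in the window is strictly increasing in that shock. In that case $d=0$ means that the two risk prices coincide.

In discrete time this covers log-linear models with a constant risk price and positive impulse responses, including component and long-memory models. In continuous time, $d_t(x)$ is the change in the drift of the Brownian motion times the loading of the forward variance on it. That loading is positive in the Heston (1993) model and in the rough Bergomi model of Bayer, Friz and Gatheral (2016). Unlike Theorem 2, this result assumes stationarity and integrability under the competing measure.

## 5 Conclusion

A Realized GARCH model can be made exactly coherent with the VIX and the VRP, without changing its physical dynamics or the exponentially affine form of its SDF. For monotone VIX dynamics with fading memory, the required price of volatility risk is unique, computable and stable. One can therefore model the VIX as a time series under $\mathbb P$ and derive $\mathbb Q$ from it. Our results concern the population model. We have not studied the sampling theory of estimators based on (5).

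## A Appendix of Proofs

We often suppress $T$. Write $G_{t,j}=\Pi_tF_{t+1,j-1}$ for $j=1,\dots,n+1$, and $\Psi_t=\sum_{j=1}^nG_{t,j}$. Note that $G_{t,1}(v,f)=f$. With $\Phi$ the standard normal distribution function,

$$G_{t,j}(v,f)=\int H_{t,j}(v,\log f-\tfrac{\nu^2}2+\nu y)\,d\Phi(y),\qquad H_{t,j}(v,x)=\mathbb E^0[F_{t+1,j-1}(v,e^x\zeta^z_{t+1})\mid\mathcal G_t].\tag{A.1}$$

Under Assumption 2, let $\psi(x,b)$ be the solution $f$ of $f+b\,\overline m(f)=\underline m(x)/b$. It is positive and increasing in $x$. It tends to infinity with $x$, uniformly for $b\ge1$ in bounded sets.

**Lemma A.1.** *Under Assumption 1 the recursion (5) is well defined, and for $t<T$,*

$$\sum_{j=1}^nF_{t,j}=K_t,\qquad0<f^T_t\le K_t,\qquad f_t^T+D_t(v,f_t^T)\ge0.$$

*If Assumption 2 also holds, then $f^T_t$, $F_{t,j}$ and $G_{t,j}$ are nondecreasing in all arguments, $f_t^T(v)\ge\psi(v_t,B_t)$, and*

$$|\Psi_t(v,f')-\Psi_t(v,f)|\le|f'-f|+|D_t(v,f')-D_t(v,f)|.\tag{A.2}$$

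*Proof.* Use backward induction. Since $\sum_{j=0}^nF_{t+1,j}=v_{t+1}+K_{t+1}$, we have

$$\Psi_t(v,f)-K_t(v)=f+D_t(v,f)-G_{t,n+1}(v,f).\tag{A.3}$$

So $\Psi_t$ is finite, and the left side is negative for small $f$. A Gaussian convolution of a nonnegative function is continuous if it is finite everywhere, so $\Psi_t$ is continuous in $f$ by (A.1). Also $\Psi_t\ge f$. Hence a smallest root exists, is measurable, and lies in $(0,K_t]$. At the root, (A.3) gives $f+D_t=G_{t,n+1}\ge0$.

Now add Assumption 2. If the $F_{t+1,j}$ are nondecreasing, so are the $G_{t,j}$. The left side of (A.3) is then strictly increasing in $f$, and the right side is nonincreasing in $v$. So the root is unique and nondecreasing in $v$, and the $F_{t,j}$ are nondecreasing. Monotonicity of $\Psi_t$ and $G_{t,n+1}$ in $f$ gives (A.2). Finally, at the root, $0\le f+D_t\le f+B_t\overline m(f)-\underline m(v_t)/B_t$. $\square$

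**Proof of Theorem 1.** Work under $\mathbb Q^0$ with inputs $I_0=Y_0$ and $I_t=(Y_t,u_t)$. A superscript $t$ denotes the history up to $t$. Drive the horizon-$T$ solution by these inputs through $V_{t+1}=f_t^T(V^t)\zeta_{t+1}$. Let $\mathbf F_t\in(0,\infty)\times[0,\infty)^{n-1}$ be the vector $(F^T_{t,1},\dots,F^T_{t,n})$ along this path, with any constant value for $t\ge T$. Its first coordinate is $f_t$.

*Tightness.* While $V^t$ lies in a compact set, Lemma A.1 and Assumption 1 bound $\mathbf F_t$ from above and bound $f_t$ away from zero. These bounds depend on the background but not on $T$. By induction on $t$, the laws of $(I,\mathbf F)$ are tight. Take a weak limit along a subsequence.

The law of $I$ is fixed. Hence expectations converge for all bounded functions that are measurable in $I$ and continuous in $\mathbf F$ (Jacod and Mémin, 1981). The path $V^t$ is measurable in $I$ and continuous in $\mathbf F$.

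*Properties of the limit.* We claim that

(a) $\sum_jF_{t,j}=K_t(V^t)$;

(b) $I_{t+1}$ is conditionally independent of $\mathbf F^t$ given $I^t$;

(c) $F_{t,j}=\mathbb E[F_{t+1,j-1}\mid I^t,\mathbf F^t]$, where $F_{t+1,0}=V_{t+1}$.

For (a), use the test function $1\wedge|\sum_jF_{t,j}-K_t(V^t)|$. For (b), use $g(I^t,\mathbf F^t)\{\chi(I_{t+1})-\mathbb E[\chi(I_{t+1})\mid I^t]\}$ with bounded continuous $g$ and $\chi$. Property (b) gives (c) for $j=1$.

For $j\ge2$, fix a compact set $C$ of pairs $(v,f)$ and a constant $N_0$. Let $\Gamma\in\mathcal G_t$ be the event that $K_t$ and $\Pi_tK_{t+1}$ are at most $N_0$ on $C$. Dini's theorem gives $\sup_C\Pi_t(K_{t+1}-N)^+\to0$ as $N\to\infty$, for each background history. Since $F_{t+1,j-1}\le K_{t+1}$, dominated convergence shows that $F_{t+1,j-1}$ is uniformly integrable in $T$ on $\Gamma\cap\{(V^t,f_t)\in C\}$.

Thus the identity $\mathbb E[1_\Gamma\,\chi(V^t,f_t)\,g(I^t,\mathbf F^t)(F_{t+1,j-1}-F_{t,j})]=0$ passes to the limit, for bounded continuous $g$ and continuous $\chi$ supported in $C$. Letting $N_0$ and then $C$ increase gives (c).

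*Construction of $\xi$.* By (b), the limit law can be generated sequentially. Draw $I_t$ from its own kernel, and then set $\mathbf F_t=g_t(I^t,\mathbf F^{t-1},U_t)$ for a suitable measurable $g_t$. The conditional law of $(I_{t+1},\mathbf F_{t+1})$ given $(I^t,U^t)$ depends only on $(I^t,\mathbf F^t)$. So (c) also holds given $(I^t,U^t)$, and iteration gives $F_{t,j}=\mathbb E[V_{t+j}\mid I^t,U^t]$.

On the original space, enlarged by $U$, apply the same maps $g_t$ recursively with $u^*$ in place of $u$, and obtain $\xi_t$ from $f_t$ by (3). Then $(Y,u^*,U)$ generates the enlarged filtration, and under $\mathbb Q^\xi$ it has the law used above. Now (a) gives (4). $\square$

The next lemma is the key step. Given $d_{t,1},\dots,d_{t,n}$, write

$$\Delta_{t,j}=\sum_{i=1}^jd_{t,i},\qquad q_t=\Delta_{t,n},\qquad\rho_t(\eta)=\Big(|q_t|-\eta^{-1}\min_j|d_{t,j}|\Big)^+ .$$

**Lemma A.2.** *On any filtered probability space, let $d_{t,j}$ be adapted and integrable. Suppose that $d_{t,j}=S_t|d_{t,j}|$ for all $j$, with adapted signs $S_t\in\{-1,1\}$. Define*

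$$e_t=\mathbb E_t\sum_{i=0}^{n-1}\Delta_{t+i,n-i},\qquad W_t=\sum_{i=0}^{n-1}\mathbb E|\Delta_{t+i,n-i}|,\qquad\varepsilon_t=\mathbb E|e_t|+\mathbb E|e_{t+1}|.$$

*Then $\mathbb E|q_t|\le W_t\le\sum_{i=0}^{n-1}\mathbb E|q_{t+i}|$ and $W_{t+1}-W_t+\varepsilon_t\ge0$. For every $\eta>0$,*

$$\mathbb E|q_t|\le\frac{W_{t+1}-W_t+\varepsilon_t}{2\eta}+\varepsilon_t+\sum_{i=1}^{n-1}\mathbb E\rho_{t+i}(\eta).\tag{A.4}$$

*Proof.* The common sign gives $|\Delta_{t,j}|\le|q_t|$, and hence the bounds on $W_t$. Taking differences, and using the common sign for the second identity,

$$\mathbb E_te_{t+1}-e_t=\mathbb E_t\sum_{i=1}^nd_{t+i,n+1-i}-q_t,\qquad W_{t+1}-W_t=\sum_{i=1}^n\mathbb E|d_{t+i,n+1-i}|-\mathbb E|q_t|.$$

Let $J_t=\sum_{i=1}^n\mathbb E[\,|d_{t+i,n+1-i}|;\,S_{t+i}\ne S_t]$. Multiply the first identity by $S_t$ and take expectations. This gives

$$\mathbb E[S_t(e_{t+1}-e_t)]=W_{t+1}-W_t-2J_t,$$

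so $0\le2J_t\le W_{t+1}-W_t+\varepsilon_t$.

Next multiply the definition of $e_t$ by $S_t$ and take expectations. The term $i=0$ is $\mathbb E|q_t|$, and the other terms can be negative only where $S_{t+i}\ne S_t$. Hence

$$\mathbb E|q_t|\le\varepsilon_t+\sum_{i=1}^{n-1}\mathbb E[\,|q_{t+i}|;\,S_{t+i}\ne S_t].$$

Insert $|q_{t+i}|\le\eta^{-1}|d_{t+i,n+1-i}|+\rho_{t+i}(\eta)$ to obtain (A.4). $\square$

For Lemmas A.3–A.5, let Assumptions 1 and 2 hold, and let $T_k\to\infty$. Let $\xi^{(k)}$ be risk prices such that, for each $t$, $X_t^{\xi^{(k)}}\le\bar K_t$ for all large $k$. We write $\mathbb E'$ and $f'_t$ for the expectation and forward variance under $\xi^{(k)}$. For nonnegative arrays $Z$, put

$$\langle Z\rangle=\limsup_{m\to\infty}\ \limsup_{k\to\infty}\ \frac1m\sum_{t<m}\mathbb E'Z_t .$$

This functional is subadditive. It is unchanged by a fixed time shift if each $\mathbb E'Z_t$ is eventually bounded in $k$.

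**Lemma A.3.** *(a) For fixed $t$, $V_t$ and $\bar K_t$ are uniformly integrable under $\mathbb Q^{\xi^{(k)}}$, for $k$ large.*

*(b) There is a constant $C$ such that, for each $m$ and all large $k$, $\sum_{t\le m}\mathbb E'(V_t+\bar K_t)\le C(m+1)$.*

*(c) $\langle V1_{V>N}\rangle$ and $\langle\bar K1_{\bar K>N}\rangle$ tend to zero as $N\to\infty$.*

*Proof.* Since $f_s'\le\bar K_s$ and the $b_i$ are nonincreasing,

$$V_{s+1}\le(B_s+R_s)\zeta_{s+1},\qquad R_{s+1}\le R_s+b_0V_{s+1}.$$

On $\{R_t\le N\}$, the variable $V_{t+j}$ is dominated by the solution of these recursions with equality, started from $N$ at date $t$. The law of that solution does not depend on $k$. It is uniformly integrable in $t$ for fixed $j$, because $(B_s)$ is uniformly integrable and $\zeta_{s+1}$ has a fixed integrable law and is independent of $\mathcal F_s$. Taking $t=0$ proves (a).

Let $y_t=\mathbb E'V_t$ and $\bar B=\sup_t\mathbb E^0B_t$. Then $\sum_{j=1}^ny_{t+j}\le\bar B+\sum_ib_iy_{t-i}$. Summing over $t<m$ gives

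$$(n-\bar b)\sum_{t\le m}y_t\le\bar Bm+n\sum_{t<n}y_t\le\bar Bm+n(V_0+\bar B+b_0V_0),$$

which proves (b).

Let $\theta=\lim_{N\to\infty}\langle V1_{V>N}\rangle$, which is finite by (b). We have

$$\sum_{j=1}^n\mathbb E'[V_{t+j};V_{t+j}>N']\le\mathbb E'[B_t+R_t;R_t>N]+\sum_{j=1}^n\mathbb E'[V_{t+j};V_{t+j}>N',\,R_t\le N].$$

Average over $t$ and let $N'\to\infty$. The last sum vanishes by the first paragraph, so $n\theta\le\langle(B+R)1_{R>N}\rangle$.

By (b), $\langle1_{R>N}\rangle\to0$, and hence $\langle B1_{R>N}\rangle\to0$. For any $N_0$,

$$R_t1_{R_t>N}\le\sum_ib_iV_{t-i}1_{V_{t-i}>N_0}+\bar bN_01_{R_t>N}.$$

Therefore $\lim_N\langle R1_{R>N}\rangle\le\bar b\theta$. We obtain $n\theta\le\bar b\theta$, so $\theta=0$, and (c) follows. $\square$

We now compare $\xi^{(k)}$ with the solution of (5) for $T=T_k$. Evaluate that solution along $V^t$, and put

$$d_{t,j}=\mathbb E'_tF_{t+1,j-1}-F_{t,j}=G_{t,j}(V^t,f_t')-G_{t,j}(V^t,f_t^T).\tag{A.5}$$

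By Lemma A.1, all $d_{t,j}$ have the weak sign of $d_{t,1}=f_t'-f_t^T$. Telescoping gives

$$\mathbb E'_tV_{t+j}-F_{t,j}=\mathbb E'_t\sum_{i=0}^{j-1}d_{t+i,j-i}.\tag{A.6}$$

Summing over $j$ shows that the pricing error $X_t^{\xi^{(k)}}-K_t$ is exactly the $e_t$ of Lemma A.2. Also, $q_t=\Psi_t(V^t,f_t')-K_t$, so

$$|q_t|\le\bar K_t+\mathbb E'_t(V_{t+1}+\bar K_{t+1}).\tag{A.7}$$

**Lemma A.4.** *$\langle\rho(\eta)\rangle\to0$ as $\eta\downarrow0$.*

*Proof.* Fix $N$. On $\{\bar K_t\le N\}$, each of $f_t'$, $f_t^T$, $K_t$ and $B_t$ is at most $N$. By (A.1), monotonicity and (A.2), on this event

$$H_{t,j}(V^t,0)\le2\Psi_t(V^t,e^{\nu^2/2})\le N_1,\qquad j\le n,$$

where $N_1$ depends only on $N$.

For a lower bound, fix $L>0$. Under $\mathbb Q^0$, define $Z_{t+1}=e^L\zeta^z_{t+1}$ and $Z_{s+1}=\psi(Z_s,B_s)\zeta_{s+1}$ for $s>t$. The bound $f_s^T\ge\psi(v_s,B_s)$ and induction on $j$ give

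$$H_{t,j}(v,L)\ge\mathbb E^0[Z_{t+j}\mid\mathcal G_t]\qquad\text{for all }v,\text{ if }t+n\le T.$$

The families $(B_s)$, $(\log\zeta_s)$ and $(\log\zeta_s^z)$ are tight. So $Z_{t+j}\to\infty$ in probability as $L\to\infty$, uniformly in $t$. By the conditional Markov inequality,

$$\mathbb Q^0\big(\mathbb E^0[Z_{t+j}\mid\mathcal G_t]\le N_1+1\big)\le2\,\mathbb Q^0(Z_{t+j}\le2N_1+2)\to0.$$

The event on the left belongs to $\mathcal G_t$, so it has the same probability under every risk price.

Let $E_t$ be the event that $\bar K_t\le N$ and $\mathbb E^0[Z_{t+j}\mid\mathcal G_t]>N_1+1$ for all $j\le n$. By (A.7) and Lemma A.3, $\langle|q|1_{E^c}\rangle\to0$ if first $L\to\infty$ and then $N\to\infty$.

On $E_t$, each nondecreasing function $H_{t,j}(V^t,\cdot)$ rises by at least one over $[0,L]$. Fix $0<\epsilon<N$. Write $H_{t,j}$ as the integral of the indicators of its upper level sets, which are half-lines. If $|f_t'-f_t^T|\ge\epsilon$, then (A.1) gives

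$$|d_{t,j}|\ge\min\Big\{\Phi\Big(\frac{\log f'-\nu^2/2-x}{\nu}\Big)-\Phi\Big(\frac{\log f-\nu^2/2-x}{\nu}\Big)\Big\}>0 .$$

The minimum is over the compact set where $x\in[0,L]$ and $0\le f\le f'-\epsilon\le N-\epsilon$, with $\log0=-\infty$. In this case $|q_t|\le N+N\overline m(N)$ by (A.2), so $\rho_t(\eta)=0$ for all $\eta$ below a constant that depends only on $N,L,\epsilon$.

If instead $|f'_t-f_t^T|<\epsilon$, then $|q_t|\le\epsilon+N\overline m(\epsilon)$ on $E_t$. Hence

$$\limsup_{\eta\downarrow0}\langle\rho(\eta)\rangle\le\epsilon+N\overline m(\epsilon)+\langle|q|1_{E^c}\rangle .$$

Let $\epsilon\to0$, then $L\to\infty$, then $N\to\infty$. $\square$

**Lemma A.5.** *If $\mathbb E'|e_t|\to0$ as $k\to\infty$ for every $t$, then $\xi_t^{(k)}-\xi_t^{T_k}\to0$ in $\mathbb P$-probability for every $t$.*

*Proof.* By (A.7) and Lemma A.3, every subsequence has a further subsequence along which $W_t\to\bar W_t<\infty$ for all $t$. Work along it. By Lemma A.2, $\bar W_t$ is nondecreasing, and averaging over $t$ gives

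$$\lim_t\bar W_t\le n\langle|q|\rangle<\infty.$$

Now average (A.4) over $t<m$. The first term telescopes, and it vanishes as $k\to\infty$ and then $m\to\infty$. Thus $\langle|q|\rangle\le(n-1)\langle\rho(\eta)\rangle$ for every $\eta$. Lemma A.4 gives $\langle|q|\rangle=0$, so $\bar W_t=0$ for all $t$. Since $|d_{t,1}|\le|q_t|$, it follows that $\mathbb E'|f_t'-f_t^{T_k}|\to0$ along the full sequence.

We pass to $\mathbb P$ by induction on $t$. For $T>s$ we have $\psi(V_s,B_s)\le f_s^T\le K_s$, so $\xi_s^T$ is bounded by a random variable that does not depend on $T$. If the claim holds for $s<t$, the log-densities of $\mathbb Q^{\xi^{(k)}}$ on $\mathcal F_t$ are therefore tight under $\mathbb P$. So events in $\mathcal F_t$ whose $\mathbb Q^{\xi^{(k)}}$-probability tends to zero also have $\mathbb P$-probability tending to zero.

Hence $f_t'-f_t^{T_k}\to0$ in $\mathbb P$-probability. The lower bound on $f_t^{T_k}$ gives the same for the logarithms, and (3) completes the induction. $\square$

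**Proof of Theorem 2.** Apply Lemma A.5 with $\xi^{(k)}=\xi^{T_k'}$, for any $T'_k\to\infty$. It shows that $(\xi_t^T)_T$ is Cauchy in probability. Call the limit $\xi_t$. The densities on $\mathcal F_t$ converge in probability to that of $\mathbb Q^\xi$, and hence in $L^1$ by Scheffé's lemma.

For $A\in\mathcal F_t$ and $T\ge t+n$, we have $\mathbb E^{\xi^T}[1_A(\sum_jV_{t+j}-K_t)]=0$. Lemma A.3(a) allows passage to the limit, so $\xi$ satisfies (4).

Any solution $\xi'$ of (4) is admissible and has zero errors. Lemma A.5, applied to the constant sequence $\xi^{(k)}=\xi'$, gives $\xi'=\xi$.

In the Markov case, $f_t^T=g_{T-t}(Y_t,V_t)$ for functions $g_m$ that do not depend on $t$. Choose a subsequence of $m$ along which $g_m(Y_t,V_t)\to f_t$ a.s. for all $t$, and take the lower limit of $g_m$ along it. $\square$

**Proof of Theorem 3.** Part (i) follows from Lemma A.5, Theorem 2 and Scheffé's lemma.

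For (ii), put $c=c_1/(1+c_2)<1$. By (A.2) and (A.3), raising $v_t$ by $x$ raises $f_t^T$ by at least $cx$. By induction on $j$, $F_{t,j}$ has slope at least $c^j$ in $v_t$, and $G_{t,j}$ has slope at least $c^{j-1}$ in $f$, when $t+j\le T$. Also $|q_t|\le(1+c_2)|f_t'-f_t^T|$. So $\rho_t(\eta)=0$ for $\eta=c^{n-1}/(1+c_2)$ and $t+n\le T$.

Sum (A.4) over $n$ consecutive dates and use $W_t\le\sum_{i<n}\mathbb E'|q_{t+i}|$. For $t+3n\le T$ this gives

$$W_t\le\frac{W_{t+n}}{1+2\eta}+\sum_{i=0}^{n-1}\varepsilon_{t+i}.$$

By (A.7) and Lemma A.3(b), $W_s$ grows at most linearly in $s$, uniformly in $T$. Iterate the last inequality $l$ times, and recall that $\mathbb E'|f_t'-f_t^T|\le W_t$. Let $T\to\infty$, using Fatou's lemma, and then let $l\to\infty$. The claim follows with $\alpha=(1+2\eta)^{-1/n}$. $\square$

**Proof of Corollary 1.** The recursion (5) preserves affine functions of $(V_t,\dots,V_{t-p})$. The coefficients depend only on $T-t$, and the slopes are nonnegative by Lemma A.1. The vector $(V_1,\dots,V_{p+1})$ has a positive density, so Theorem 2 implies that the coefficients converge. Thus $f_t=a_*+\sum_ia_iV_{t-i}$ with $a_i\ge0$, and (4) holds as an identity between affine functions.

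Let $c_j$ be the sum of the first $j$ impulse responses of this autoregression, so that $1=c_1\le\dots\le c_n$. For any complex sequence $y$, put $\epsilon_{s+1}=y_{s+1}-\sum_ia_iy_{s-i}$. The linear part of (4) gives

$$\sum_{j=1}^ny_{t+j}-\sum_{i=0}^pk_iy_{t-i}=\sum_{i=0}^{n-1}c_{n-i}\,\epsilon_{t+i+1}.$$

Taking $y_s=x^s$ and $t=p$ yields

$$P(x)=\Big(x^{p+1}-\sum_{i=0}^pa_ix^{p-i}\Big)\sum_{i=0}^{n-1}c_{n-i}x^i .$$

The Eneström–Kakeya theorem states that a polynomial whose coefficients, read from the constant term upward, are positive and nonincreasing has no zero in the open unit disc. This applies to the second factor.

Since $P(1)>0$, we have $\sum_ia_i<1$, so all zeros of the first factor lie in that disc. Evaluating (4) at the constant path $a_*/(1-\sum_ia_i)$ gives the intercept. $\square$

**Proof of Theorem 4.** (i) Identity (A.6) holds here too, so Lemma A.2 applies with $e_t=0$. By stationarity, $W_t$ is constant, and (A.4) gives $\mathbb E'|q_0|\le(n-1)\mathbb E'\rho_0(\eta)$. The strict sign condition implies $\rho_0(\eta)\to0$ a.s. as $\eta\downarrow0$. Since $\rho_0\le|q_0|$, dominated convergence gives $q_0=0$, and hence $d=0$.

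(ii) Let

$$A_t=\iint_{t\le a\le b\le t+\ell}d_a(b-a)\,da\,db.$$

Equality of the two VIX processes means that $\mathbb E'_tA_t=0$. The process $A$ is absolutely continuous, with

$$\dot A_t=\int_0^\ell d_{t+s}(\ell-s)\,ds-q_t,\qquad q_t=\int_0^\ell d_t(x)\,dx.$$

For $a<b$ we have $\mathbb E'_a(A_b-A_a)=0$. A monotone class argument gives $\mathbb E'\int_0^TS_t\dot A_t\,dt=0$ for every bounded predictable $S$ and every $T$. Choose $S_t=\operatorname{sign}q_t\in\{-1,0,1\}$. By stationarity,

$$\mathbb E'\int_0^T\!\!\int_0^\ell S_t\,d_{t+s}(\ell-s)\,ds\,dt=\mathbb E'\int_0^T|q_t|\,dt=\mathbb E'\int_0^T\!\!\int_0^\ell|d_{t+s}(\ell-s)|\,ds\,dt .$$

So $S_td_{t+s}(\ell-s)=|d_{t+s}(\ell-s)|$ almost everywhere. By the strict sign condition, almost surely $S_{t+s}\in\{0,S_t\}$ for almost all $t$ and $s\in(0,\ell)$. Consequently,

$$S_tA_t=\iint_{t\le a\le b\le t+\ell}|d_a(b-a)|\,da\,db$$

for almost all $t$. The left side has mean zero, so $d=0$ a.e. $\square$
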